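\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Om}{\Omega}
\newcommand{\lm}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\pf}{{\it Proof.}\ }
\newcommand{\done}{\hfill$\blacksquare$\par\medskip}
\begin{document}

\begin{center}
{\Large\bf A short proof of Regev's theorems\\[3pt]
on algebras defined by partitions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Regev attached a quotient of the tensor (super) algebra to each filter of
partitions. He showed that its exponential rate of growth is an integer, and
that it satisfies a polynomial identity exactly when its growth is polynomial.
We derive both theorems, with the explicit identities, from a single
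consequence of Pieri's rule. No asymptotic estimates, Lie superalgebras or
growth theorems for p.i.~algebras are needed.
\end{abstract}

\centerline{2020 Mathematics Subject Classification: 05E10, 16P90, 16R10, 20C30}

\section{Introduction}\label{intro}

The ground field $F$ has characteristic zero. Let $V=V_0\oplus V_1$, where
$\dim V_0=k$, $\dim V_1=\ell$ and $1\le d=k+\ell<\infty$. Fix ordered bases of
$V_0$ and $V_1$, and call their elements the even and the odd {\it letters}.
The parity of a letter $x$ is $|x|\in\{0,1\}$. The tensor algebra
$T(V)=\bigoplus_n T^n(V)$ is the free algebra on the letters. The group $S_n$
acts on $T^n(V)$ by permuting positions, with signs: if $x,y$ occupy the
positions $i,i+1$ of a word, then
\[
(\cdots xy\cdots)*(i,i+1)=(-1)^{|x||y|}\,(\cdots yx\cdots).
\]
For $\lm\vdash n$ write $S^\lm$ for the irreducible $S_n$-module and $W_\lm$
for the corresponding isotypic component of $T^n(V)$.

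We identify partitions with their diagrams. A subset $\Om$ of the set $\Y$ of
all partitions is a {\bf filter} if $\mu\in\Om$ and $\mu\subseteq\lm$ imply
$\lm\in\Om$. To a filter Regev~\cite{regev} attached the ideal and the graded
algebra
\[
I_\Om=\bigoplus_{\lm\in\Om}W_\lm,\qquad
A_\Om=T(V)/I_\Om=\bigoplus_n A_\Om(n).
\]
The symmetric and the exterior algebras are the first examples.

We exclude $\Om=\Y$, for which $A_\Om=0$. As in~\cite[Remark 3.3]{regev}, we
also assume that $\Om$ contains the rectangle $((\ell+1)^{k+1})$. This loses no
algebras, because $W_\lm=0$ for every $\lm$ containing that rectangle (see
Corollary~\ref{words}).

\section{The main results}\label{main}

We reprove the two main theorems of~\cite{regev}.

\begin{thm}[See Theorem~\ref{growth}]
There are an integer $\al$, $0\le\al\le\dim V$, and a polynomial $p$ such that
$\al^n\le\dim A_\Om(n)\le p(n)\al^n$ for all large $n$.
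\end{thm}

\begin{thm}[See Theorems~\ref{classical} and~\ref{super}]
The algebra $A_\Om$ satisfies a nonzero polynomial identity (is p.i.) exactly
when $\dim A_\Om(n)$ is bounded by a polynomial in $n$.
\end{thm}

The detailed statements below contain Theorems 5.2, 5.7, 6.1 and 7.1
of~\cite{regev}. They give the value of $\al$, the criterion on $\Om$ for
$A_\Om$ to be p.i., and the explicit identities, with slightly fewer factors.

The proofs in~\cite{regev} rest on the following results: the
Littlewood-Richardson rule, carried over to modules for the general linear Lie
superalgebra by means of~\cite{BR} and~\cite{remmel}; the asymptotics of
$\dim S^\lm$ in a hook~\cite[Section 7]{BR} and an extension of these; a
polynomial bound for the multiplicities of the $S^\lm$~\cite{BR}; and Berele's
theorem that finitely generated p.i.~algebras grow
polynomially~\cite{berele}.

Here all of these are replaced by Lemma~\ref{type}, which follows at once from
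Pieri's rule. One direction of that lemma shows that $A_\Om$ contains a free
algebra on $\al$ letters. This gives the lower bound, and it excludes
identities when $\al\ge2$. The other direction shows that the dual of
$A_\Om(n)$ is spanned by forms which are symmetric or alternating in $\al$ sets
of positions, with boundedly many positions left over. Counting these forms
gives the upper bound. When $\al\le1$, the pigeonhole principle gives the
identities.

Several ingredients are not new. Passing from a hook to symmetric and
alternating sets is a standard device in the study of cocharacters,
see~\cite{kemer} and~\cite{GZ}. Corollary~\ref{words} is the easy half of the
hook theorem of~\cite{BR}. The count of long rows and columns in
Lemma~\ref{forms} comes from~\cite[Lemma 5.6]{regev}. The use of the tensor
square of the Grassmann algebra is also Regev's idea, and Lemma~\ref{EE} is his
Theorem 8.1 with a shorter proof. All of these are proved below. We also
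mention that for $V_1=0$ the algebra $A_\Om$ is twisted commutative, so in that
case the integrality of the rate of growth follows as well from Snowden's
theorem on Hilbert series~\cite[Theorem 3.1]{snowden}, whose proof uses
equivariant free resolutions.

Section~\ref{infinite} is not needed for the main results. It applies the same
method to the two questions in~\cite[Remark 4.5]{regev}.

\section{Hooks in $\Y$ and symmetry in $T(V)$}\label{hooks}

Apart from generalities (complete reducibility, Frobenius reciprocity, and the
self-duality of $S^\lm$), we quote only the following rule,
see~\cite[Chapter I, (5.16), (5.17) and Section 7]{macdonald}.

{\bf Pieri's rule.} {\it Let $\mu\vdash m$. Tensor $S^\mu$ with the trivial
(resp.~sign) module of $S_q$, and induce from $S_m\times S_q$ to $S_{m+q}$. The
result is the direct sum of the $S^\nu$ such that $\nu$ is obtained from $\mu$
by adding a horizontal (resp.~vertical) strip of $q$ cells, that is, $q$ cells
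in distinct columns (resp.~rows).}

The case $q=1$ shows that $I_\Om$ is an ideal. Indeed, if $\mu\vdash n-1$, then
$W_\mu V$ is a sum of copies of $S^\mu$ under the permutations of the first
$n-1$ positions. Hence its projection to $W_\lm$ vanishes unless
$\mu\subseteq\lm$. For $VW_\mu$ use the last $n-1$ positions.

The {\it $(r,s)$-hook} is the region formed by the first $r$ rows and the first
$s$ columns. The partitions inside it form the set
$H(r,s)=\{\lm\mid\lm_{r+1}\le s\}$.

\begin{defn}
A vector in an $S_n$-module is {\bf symmetric} (resp.~{\bf alternating}) in
$P\subseteq\{1,\ldots,n\}$ if each transposition of two elements of $P$
multiplies it by $1$ (resp.~$-1$). It has {\bf type} $(r,s;N)$ if there are
$r+s$ disjoint, possibly empty, sets which cover all but at most $N$ of the
positions $1,\ldots,n$, such that it is symmetric in each of the first $r$ sets
and alternating in each of the other $s$.
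\end{defn}

\begin{lem}\label{type}
The module $S^\lm$ contains a nonzero vector of type $(r,s;N)$ if and only if
at most $N$ cells of $\lm$ lie outside the $(r,s)$-hook. In that case such
vectors span $S^\lm$.
\end{lem}

\pf For given sets, such a vector exists exactly when $S^\lm$ occurs in the
module induced from the corresponding product of $r$ trivial and $s$ sign
modules. Induce one set at a time, and then one uncovered position at a time.
By Pieri's rule, some choice of sets works exactly when $\lm$ contains a
diagram $\mu$, with $|\mu|\ge|\lm|-N$, which is built from the empty diagram by
adding $r$ horizontal and then $s$ vertical strips.

The diagrams so built are those in $H(r,s)$. Indeed, the horizontal strips do
not reach row $r+1$, and each vertical strip adds at most one cell to that row.
Conversely, given $\mu\in H(r,s)$, add its first $r$ rows one by one, and then
what remains of its first $s$ columns. This proves the first claim. The second
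holds because $S^\lm$ is irreducible and $S_n$ preserves types. \done

\begin{cor}\label{words}
If $U\subseteq V$ is spanned by $r$ even and $s$ odd letters, then
\[
T(U)\subseteq\bigoplus_{\lm\in H(r,s)}W_\lm .
\]
\end{cor}

\pf A word is symmetric in the positions of any one even letter, and
alternating in the positions of any one odd letter. So a word in $T^n(U)$ has
type $(r,s;0)$, and so does its image under any $S_n$-map $T^n(V)\to S^\lm$. By
Lemma~\ref{type} that image is zero unless $\lm\in H(r,s)$. \done

\section{The rate of growth of $A_\Om$}\label{secgrowth}

\begin{defn}
Let $D(r,s,b)$ be the part of the $(r,s)$-hook inside the $b\times b$ square
diagram, and put
\[
\al=\al(\Om)=\max\{r+s\mid H(r,s)\cap\Om=\emptyset\}.
\]
\end{defn}

The pair $(0,0)$ takes part in this maximum, since $\Om\ne\Y$. Every pair which
takes part has $r\le k$ and $s\le\ell$, since otherwise $H(r,s)$ contains the
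rectangle $((\ell+1)^{k+1})\in\Om$. Thus $0\le\al\le d$.

The hooks increase with $r$ and $s$, and each member of $H(r,s)$ is contained
in $D(r,s,b)$ for all large $b$. Therefore, for an integer $a\ge0$, we have
$\al\le a$ if and only if for some $b\ge1$
\begin{equation}\label{cond}
D(r,s,b)\in\Om\quad\mbox{whenever}\quad r+s=a+1 .
\end{equation}
In the notation of~\cite{regev}, this says that $\al=h_r(\Om)-1$.

By a {\it form} we mean a linear map $T^n(V)\to F$. The dual $A_\Om(n)^*$
consists of the forms which vanish on $I_\Om\cap T^n(V)$. As an $S_n$-module it
is a sum of copies of the $S^\lm$ with $\lm\notin\Om$.

\begin{lem}\label{forms}
Assume~(\ref{cond}) and let $N=(b-1)^2$. Then $A_\Om(n)^*$ is spanned by forms
of the types $(r,a-r;N)$, $0\le r\le a$.
\end{lem}

\pf Let $\lm\notin\Om$ have exactly $r$ rows and $s$ columns of length at least
$b$. Then $D(r,s,b)\subseteq\lm$, so $r+s\le a$ by~(\ref{cond}). A cell of
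$\lm$ outside these rows and columns lies in the $(b-1)\times(b-1)$ square.
Hence at most $N$ cells lie outside the $(r,a-r)$-hook, and Lemma~\ref{type}
applies. \done

\begin{thm}\label{growth}
The algebra $A_\Om$ contains a free algebra on $\al$ elements of degree one.
Moreover, let $b$ satisfy~(\ref{cond}) with $a=\al$, and let $N=(b-1)^2$. Then
for all $n>N$,
\[
\al^n\;\le\;\dim A_\Om(n)\;\le\;(\al+1)\,d^N\,(n+1)^{N+d\al}\,\al^n .
\]
\end{thm}

\pf Choose $r+s=\al$ with $H(r,s)\cap\Om=\emptyset$. As $r\le k$ and
$s\le\ell$, there is a subspace $U\subseteq V$ spanned by $r$ even and $s$ odd
letters. By Corollary~\ref{words}, $T(U)\cap I_\Om=0$. So the free algebra
$T(U)$ embeds in $A_\Om$, which also gives the lower bound.

For the upper bound we count the forms in Lemma~\ref{forms}. There are $\al+1$
choices of $r$ and at most $(n+1)^N$ choices of the uncovered positions. There
are at most $\al^n$ ways to distribute the other positions among the $\al$ sets
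(none if $\al=0$, since $n>N$).

Fix these choices. Rearranging the letters of a word within one of the sets
multiplies the value of a form by a sign which does not depend on the form. So
a form is determined by its values on the words whose letters are in order
within each set. Such a word is specified by its letters in the uncovered
positions and by the number of times each letter occurs in each set. Hence the
forms with these choices span a space of dimension at most $d^N(n+1)^{d\al}$.
\done

\begin{cor}\label{dichotomy}
If $\al\le1$ then $A_\Om$ has polynomial growth. If $\al\ge2$ then $A_\Om$ does
not have polynomial growth and is not p.i.
\end{cor}

\pf Apply Theorem~\ref{growth}. The free algebra on $x,y$ is not p.i., because
the elements $xy^i$, $i\ge0$, generate a free algebra of infinite rank. \done

It remains to produce identities when $\al\le1$.

\section{Polynomial identities in the `classical' case}\label{secclassical}

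Call a form {\it fully} symmetric (resp.~alternating) if it is so in the set of
all positions. The next lemma holds for any $V=V_0\oplus V_1$.

\begin{lem}\label{pigeon}
For $1\le i\le t$, let $u_i\in T^{n_i}(V)$ be killed by every fully symmetric
(resp.~fully alternating) form. If $t>N$, then $u_1\cdots u_t$ is killed by
every form $\varphi$ of type $(1,0;N)$ (resp.~$(0,1;N)$).
\end{lem}

\pf The factors occupy $t$ disjoint intervals of positions, and fewer than $t$
positions are uncovered. So the interval of some $u_i$ lies inside the set in
which $\varphi$ is symmetric (resp.~alternating). Then
\[
w\mapsto\varphi(u_1\cdots u_{i-1}\,w\,u_{i+1}\cdots u_t)
\]
is a fully symmetric (resp.~fully alternating) form on $T^{n_i}(V)$, and it
kills $u_i$. \done

\begin{thm}\label{classical}
For $V=V_0$ of dimension $k$, the following are equivalent.
\begin{enumerate}
\item $A_\Om$ satisfies a nonzero polynomial identity.
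\item The growth of $A_\Om$ is polynomial.
\item $(c,c)\in\Om$ for some $c\ge1$.
\end{enumerate}
When 3 holds, $[x_1,x_2]\cdots[x_{2t-1},x_{2t}]$ is an identity of $A_\Om$ for
every $t>(c-1)(k-1)$.
\end{thm}

\pf The column $(1^{k+1})\in\Om$ belongs to $H(1,1)$ and to $H(0,2)$, so 3 says
that $\al\le1$. By Corollary~\ref{dichotomy}, only the identity has to be
proved.

Let $N=(c-1)(k-1)$. A partition $\lm\notin\Om$ has at most $k$ rows and has
$\lm_2<c$, so at most $N$ of its cells lie below the first row. By
Lemma~\ref{type}, $A_\Om(n)^*$ is spanned by forms of type $(1,0;N)$. All the
letters are even, so a fully symmetric form kills $[w,w']=ww'-w'w$ for any
words $w,w'$. By Lemma~\ref{pigeon}, a product of $t$ such commutators is zero
in $A_\Om$. This suffices, as the identity is multilinear. \done

\section{Polynomial identities in the `super' case}\label{secsuper}

Let $E$ be the Grassmann algebra, with $1$, on the anticommuting generators
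$e_1,e_2,\ldots$, and let $E\otimes E$ be the ordinary tensor product of
algebras. Note that for $b\ge2$ the three diagrams in the next theorem are
$(b,b)$, $(b,1^{b-1})$ and $(2^b)$.

\begin{thm}\label{super}
For $V=V_0\oplus V_1$, the following are equivalent.
\begin{enumerate}
\item $A_\Om$ satisfies a nonzero polynomial identity.
\item The growth of $A_\Om$ is polynomial.
\item $\Om$ contains $D(2,0,b)$, $D(1,1,b)$ and $D(0,2,b)$ for some $b\ge1$.
\end{enumerate}
When 3 holds and $t>(b-1)^2$, every product $g_1\cdots g_t$ of identities of
$E\otimes E$ is an identity of $A_\Om$. In particular, $A_\Om$ satisfies
$[x,y]^{3t}=0$.
\end{thm}

We use the following lemma, which is proved in the next section.

\begin{lem}\label{EE}
Let $u\in T^m(V)$, regarded as a polynomial in the letters, be an identity of
$E\otimes E$. Then every fully symmetric and every fully alternating form kills
$u$.
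\end{lem}

{\bf The proof of Theorem~\ref{super}.} Condition 3 is~(\ref{cond}) with $a=1$,
so it says that $\al\le1$. By Corollary~\ref{dichotomy}, again only the
identities have to be proved.

By Lemma~\ref{forms}, $A_\Om(n)^*$ is spanned by forms of the types $(1,0;N)$
and $(0,1;N)$, where $N=(b-1)^2<t$. A value of $g_i$ in the free algebra $T(V)$
is again an identity of $E\otimes E$, and so are its homogeneous components. By
Lemmas~\ref{EE} and~\ref{pigeon}, a product of $t$ such components is killed by
all the spanning forms, so it is zero in $A_\Om$. Finally, by Lemma~\ref{cube}
we may take each $g_i$ to be $[x,y]^3$. \done

\section{Two computations in $E\otimes E$}\label{secEE}

{\bf The proof of Lemma~\ref{EE}.} Since $F$ has characteristic zero,
linearization expresses $u$ as a linear combination of elements
$h(z_1,\ldots,z_m)$, where $h$ is a multilinear identity of $E\otimes E$ and
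the $z_i$ are letters, not necessarily distinct. Consider one such element.

Let $\varphi$ be a fully symmetric or a fully alternating form, and put
$\epsilon=0$ or $\epsilon=1$ accordingly. The elements
$a_i=e_i^{|z_i|}\otimes e_i^{\epsilon}$, where $e_i^0=1$, satisfy
\[
a_1\cdots a_m\ne0,\qquad
a_ia_j=(-1)^{|z_i||z_j|+\epsilon}\,a_ja_i\quad(i\ne j).
\]
Exchanging adjacent letters $z_i,z_j$ in a word multiplies the value of
$\varphi$ by this same sign. So sorting the monomials of $h$ produces a single
scalar $c$ for which
\[
h(a_1,\ldots,a_m)=c\,a_1\cdots a_m\qquad\mbox{and}\qquad
\varphi(h(z_1,\ldots,z_m))=c\,\varphi(z_1\cdots z_m).
\]
As $h$ is an identity of $E\otimes E$, the first equation gives $c=0$. \done

The next fact is known; in~\cite[Remark 8.4]{regev} it is deduced from the
cocharacters of $E\otimes E$. We check it directly.

\begin{lem}\label{cube}
The algebra $R=E\otimes E$ satisfies $[x,y]^3=0$.
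\end{lem}

\pf Write $R=R_{00}\oplus R_{10}\oplus R_{01}\oplus R_{11}$ according to the
parities in the two factors. Elements of $R_{ij}$ and $R_{i'j'}$ commute up to
the sign $(-1)^{ii'+jj'}$. In particular, each element of $R_{10}$ or of
$R_{01}$ has square zero. Decomposing $x$ and $y$, we get
\[
[x,y]=2(p_{10}+p_{01}),\qquad\mbox{where}\quad
p_\gamma=x_\gamma y_\gamma+(x_\gamma y_{11}+x_{11}y_\gamma).
\]
The last parenthesis lies in $R_{01}$ or in $R_{10}$, so its square is zero.
Every other term of $p_\gamma^2$ repeats $x_\gamma$ or $y_\gamma$. Thus
$p_{10}^2=p_{01}^2=0$. Also, $p_{10}\in R_{00}+R_{01}$ commutes with
$p_{01}\in R_{00}+R_{10}$. Hence $(p_{10}+p_{01})^3=0$. \done

This completes the proof of the main results.

\section{Two questions in infinite dimension}\label{infinite}

Now let $V=V_0$ be infinite dimensional, and define $A_\Om$ as before. Regev
asked whether $A_\Om$ is p.i.~when $\Om$ consists of the partitions containing
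$(3)$, or of those containing $(2,2)$. The first filter is disjoint from
$H(0,2)$ and the second from $H(1,1)$. So by the next proposition both answers
are negative.

\begin{prop}
Let $V=V_0$ be infinite dimensional, and let the filter $\Om$ be disjoint from
$H(r,s)$, where $r+s=2$. Then $A_\Om$ is not p.i.
\end{prop}

\pf Otherwise $A_\Om$ has a multilinear identity $f\ne0$, say of degree $m$.
Cut a word of $n=2m^2$ distinct letters into blocks $w_1,\ldots,w_m$ of length
$2m$. Then
\[
(w_1\cdots w_m)*\tilde f=f(w_1,\ldots,w_m)\in I_\Om ,
\]
where $\tilde f\in FS_n$ is the corresponding combination of permutations of
the blocks. This word generates a free $FS_n$-module, so $\tilde f$ annihilates
every $S^\lm$ with $\lm\notin\Om$.

Let $U$ be a space with two letters $x,y$, of which $r$ are even and $s$ are
odd. By Corollary~\ref{words}, $\tilde f$ annihilates $T^n(U)$. The words
$v_i=x^{2i}y^{2m-2i}$, $1\le i\le m$, have even parity, so permuting them
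produces no signs. Therefore $f(v_1,\ldots,v_m)=(v_1\cdots v_m)*\tilde f=0$ in
$T(U)$. This is impossible, since distinct words of the same positive length
freely generate a subalgebra. \done

\begin{thebibliography}{9}

\bibitem{berele} A.~Berele, Homogeneous polynomial identities,
{\it Israel J. Math.} {\bf 42} (1982), 258--272.

\bibitem{BR} A.~Berele and A.~Regev, Hook Young diagrams with applications to
combinatorics and to representations of Lie superalgebras,
{\it Adv. Math.} {\bf 64} (1987), 118--175.

\bibitem{GZ} A.~Giambruno and M.~Zaicev, {\it Polynomial Identities and
Asymptotic Methods}, Math. Surveys Monogr. 122, Amer. Math. Soc., 2005.

\bibitem{kemer} A.~R.~Kemer, {\it Ideals of Identities of Associative
Algebras}, Transl. Math. Monogr. 87, Amer. Math. Soc., 1991.

\bibitem{macdonald} I.~G.~Macdonald, {\it Symmetric Functions and Hall
Polynomials}, 2nd ed., Oxford University Press, 1995.

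\bibitem{regev} A.~Regev, On a class of algebras defined by partitions,
arXiv:math/0210195 (2002).

\bibitem{remmel} J.~B.~Remmel, The combinatorics of $(k,\ell)$-hook Schur
functions, {\it Contemp. Math.} {\bf 34} (1984), 253--287.

\bibitem{snowden} A.~Snowden, Syzygies of Segre embeddings and
$\Delta$-modules, {\it Duke Math. J.} {\bf 162} (2013), 225--277;
arXiv:1006.5248.

\end{thebibliography}

\end{document}
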